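# Maximal closed sets of roots in affine reflection systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kus and Venkatesh classified the maximal closed subsystems of affine reflection systems of rank at least two, under an extra hypothesis in types $B_2$ and $BC_2$. We give a classification with neither restriction. In rank at least two we also classify all maximal closed *subsets*, without assuming symmetry or stability under reflections. Finally, we show that in types $BC_1$, $B_2$ and $BC_2$ the maximal closed subsystems encode the maximal cliques of an arbitrary finite graph.

## 1. Introduction

Let $\Delta$ be a finite irreducible root system of rank $n$, possibly non-reduced. An *extension datum* is a family $(\Lambda_\alpha)_{\alpha\in\Delta}$ of nonempty subsets of a real vector space such that $0\in\Lambda_\alpha$ for indivisible $\alpha$, and
$$\Lambda_\beta-\langle\beta,\alpha^\vee\rangle\Lambda_\alpha\subseteq\Lambda_{s_\alpha\beta}\qquad(\alpha,\beta\in\Delta).$$
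Let $\Lambda$ be the group generated by these sets. It need not be finitely generated. Put
$$Q=\mathbb Z\Delta\oplus\Lambda,\qquad R=\bigcup_{\alpha\in\Delta}(\alpha+\Lambda_\alpha).$$
By the structure theorem of Loos and Neher [LN, Theorem 4.6], these sets $R$ are the sets of real roots of the irreducible affine reflection systems. They include the real roots of affine, toroidal and extended affine Lie algebras.

The projection $\bar x\in\mathbb Z\Delta$ of $x\in Q$ is its *direction*, and $(x,y):=(\bar x,\bar y)$. A set $P\subseteq R$ is *closed* if $(P+P)\cap R\subseteq P$. It is a *closed subsystem* if also $s_\alpha\beta\in P$ for all $\alpha,\beta\in P$. We allow the empty set, and "maximal" means maximal among proper subsets of the given kind. Reducible systems reduce at once to their irreducible components.

**Previous results.**

- Maximal closed subsystems were classified by Borel and de Siebenthal [BdS] in the finite case. The affine case was completed by Roy and Venkatesh [RV], following [FRT] and [DL].
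- The most general classification is that of Kus and Venkatesh [KV]. It requires $n\ge2$. In types $B_2$ and $BC_2$ it also requires their "mild assumption" that $\Lambda_\alpha$ is a group for long $\alpha$.
- Habib [H] classified the maximal subsystems that are only required to be stable under reflections, and decided which are closed. He keeps the mild assumption. A maximal closed subsystem need not be maximal in his sense.
- Much less is known about closed subsets. Parabolic sets [DFG] and symmetric closed sets of real affine roots [BHV] have been described, and [BHV] and [H] call the general problem wide open even in the affine case. A related Lie-algebra problem, on maximal graded subalgebras of affine algebras, is treated in [BSZ].

**New results.** Theorem A removes both restrictions in [KV]. Its new cases are $BC_1$, and $B_2$ and $BC_2$ with arbitrary extension datum. It also includes $A_1$, where closedness is vacuous and I claim no novelty (compare [AYY]). Theorem B classifies all maximal closed subsets for $n\ge2$; to my knowledge this is new even for real affine root systems. In the new cases, Theorem A involves maximal independent sets of explicit graphs, and Theorem C shows that such graph-theoretic data cannot be avoided. The proofs do not use the classification in [KV].

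## 2. Statements

A root is *short* if it has minimal length. We say that $\Delta$ is of *B-type* if it is $B_n$ or $BC_n$ with $n\ge1$, where $B_1=A_1$ and $B_2=C_2$. We use the following standard consequences of the axioms; see [KV, §2].

**(S1)** The set $\Lambda_\alpha=-\Lambda_\alpha$ depends only on the length of $\alpha$. Write $S$ for its value on short roots. Then every $\Lambda_\alpha$ lies in $S$, and $S+2\Lambda=S$ and $R+12\Lambda=R$. Every non-short root is a sum of two short roots.

**(S2)** Outside B-type, the short roots of $\Delta$ form an irreducible simply laced system of rank $n\geq 2$, and $S=\Lambda$.

**(S3)** In B-type,
$$R=\bigcup_i(\pm e_i+S)\ \cup\ \bigcup_{i\ne j}(\pm e_i\pm e_j+L)\ \cup\ \bigcup_i(\pm2e_i+E).$$
Here $L=\emptyset$ if $n=1$, and $E=\emptyset$ in type $B_n$. Roots in the middle term are called *long*. We have
$$S+\langle L\cup E\rangle=S,\qquad L+2\Lambda+\langle E\rangle=L,\qquad E+4\Lambda=E.$$
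If $n\ge2$ then $0\in L$, and if $n\ge3$ then $L$ is a group.

**(S4)** If $\alpha,\beta\in R$ satisfy $(\alpha,\beta)<0$ and $\bar\alpha\ne-\bar\beta$, then $\alpha+\beta$ is $s_\alpha\beta$ or $s_\beta\alpha$. In particular it is a root.

### Notation for B-type

A subset of $\Lambda$ is *periodic* if it is stable under translation by $2\Lambda$. A periodic set equals its negative. A *tuple* is a sequence $\mathbf A=(A_1,\dots,A_n)$ of nonempty periodic subsets of $S$. Put
$$\Sigma(\mathbf A)=\bigcup_i(\pm e_i+A_i),\qquad \Psi(\mathbf A)=\Sigma(\mathbf A)\cup\big((\Sigma(\mathbf A)+\Sigma(\mathbf A))\cap R\big).$$

Let $T\subseteq\langle L\cup E\rangle$ and $U=\langle T\rangle+2\Lambda$. A *flat* of $T$ is a subgroup generated by $2\Lambda$ and a subset of $T$. It is *proper* if it differs from $U$.

For a flat $H$, let $G(T,H)$ be the graph on $S/H$ in which distinct cosets $x+H$ and $y+H$ are adjacent when $x+y+H$ meets $T$. This graph is finite if $\Lambda$ is finitely generated. A subset of $S$ is *$H$-independent* if its image in this graph is independent.

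Let $\mathcal M(T)$ consist of:

- **(a)** the nonempty sets $S\setminus(s+U)$ with $s\in S$;
- **(b)** for each proper flat $H$, the preimages in $S$ of maximal independent sets of $G(T,H)$, omitting those that are $H'$-independent for some proper flat $H'\supsetneq H$.

### The theorems

For $\Gamma\subseteq\Delta$ put $\widehat\Gamma=\{\gamma\in R:\bar\gamma\in\Gamma\}$, and consider the condition

$(*)$ $\Gamma$ contains a short root, or the sets $\Lambda_\alpha$ with $\alpha$ non-short generate $\Lambda$.

**Theorem A.** *For every $R$, the maximal closed subsystems are exactly the following.*

**(I)** *The sets $\widehat\Gamma$, where $\Gamma$ is a maximal closed subsystem of $\Delta$ satisfying $(*)$.*

**(II)** *The sets $R\cap M$, where $M$ is a subgroup of prime index $p$ in $Q$ with $\Lambda\not\subseteq M$. In B-type, $p$ is required to be odd.*

**(III)** *In B-type, the sets $\Psi(A,A+l_2,\dots,A+l_n)$ with $l_i\in L$ and $A\in\mathcal M(T)$. Here $T=E$ if $n=1$, and $T=L+l_2$ if $n\ge2$.*

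**(IV)** *In B-type with $n\ge2$, the sets $\Psi(\mathbf A)$ with $A_i=X$ for $i\in I$ and $A_i=Y$ for $i\notin I$. Here $\emptyset\ne I\subsetneq\{1,\dots,n\}$, the sets $X,Y$ are nonempty,*
$$X=S\setminus(Y+L),\qquad Y=S\setminus(X+L),\tag{1}$$
*and there is no $l\in L$ and proper flat $H$ of $L+l$ for which $X\cup(Y+l)$ is $H$-independent.*

**Theorem B.** *Let $n\ge2$. The maximal closed subsets of $R$ are exactly the sets* (II), (III), (IV) *and the following.*

**(I′)** *The sets $\widehat\Gamma$, where $\Gamma$ is a maximal closed subset of $\Delta$ satisfying $(*)$.*

**(V)** *The sets $P_f=\{\gamma\in R:f(\gamma)\ge0\}$, where $f:Q\to\mathbb R$ is a homomorphism with $f(\Lambda)\ne0$, and either $f(\Lambda)$ is dense or the directions of the roots in $\ker f$ span $\mathbb R\Delta$.*

Classically, the maximal closed subsets of $\Delta$ are its maximal parabolic subsets and its maximal closed subsystems of full rank. Theorem B needs a rank hypothesis, since in type $A_1$ every subset is closed.

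**Theorem C.** *Let $\mathcal G$ be a graph with $N\ge2$ vertices, and let $\Delta$ be $BC_1$, $B_2$ or $BC_2$. There is a system $R$ of type $\Delta$ with $\Lambda=\mathbb Z^k$ and $k=O(\log N)$ that has the following property. The maximal closed subsystems that generate $Q$ and, if $n=2$, contain $e_1-e_2$ are in explicit bijection with*
$$\mathbb F_2^k\times\{\text{maximal cliques of }\mathcal G\}.$$
*Counting such subsystems is #P-hard, even when $L$ and $E$ are given by listing all their cosets modulo $2\Lambda$.*

### Two illustrations

Suppose that $L$ is a group. Then $G(L,H)$ is a disjoint union of complete graphs. So in (b), $H$ has index two in $L$, and $A$ consists of one $H$-coset from each $L$-coset of $S$. The conditions in (IV) say only that $S=X\sqcup Y$ with $X,Y$ unions of $L$-cosets. If $|L/2\Lambda|=2^r$ and $|S/L|=c$ are finite, families (III) and (IV) together have
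$$c\cdot\mathbf 1_{c>1}+(2^r-1)2^{c+n-1}+(2^{n-1}-1)(2^c-2)$$
members. This closed formula contrasts with Theorem C.

Now take type $B_2$ with $S=\Lambda=\mathbb Z^2$, and let $L\ni0$ be a union of three cosets of $2\Lambda$. The long roots form a maximal closed subsystem although $L\ne S$, which cannot happen under the mild assumption. Equation (1) has solutions, but all fail the last condition of (IV).

## 3. Preliminary lemmas

Write $\mathbb NP$ for the submonoid of $Q$ generated by $P$. Call $P$ *ample* if $\bar P$ contains all short roots of $\Delta$. A *null pair* of $P$ is a pair $\beta,\beta'\in P$ with $\bar\beta'=-\bar\beta$.

**Lemma 1.** *Let $P$ be closed.*

*(a) The monoid $\mathbb NP\cap\Lambda$ is generated by the sums $\beta+\beta'$ of null pairs.*

*(b) $P$ is ample if and only if $\Delta\subseteq\mathbb N\bar P$.*

*In particular, $\mathbb NP=Q$ if and only if $P$ is ample and $\Lambda\subseteq\mathbb NP$.*

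*Proof.* In a sum of elements of $P$, two terms with negative inner product either form a null pair or can be merged, by (S4). Hence each $x\in\mathbb NP$ has the form $\beta_1+\dots+\beta_r+z$, where $z$ is a sum of null pairs, $\beta_i\in P$, and all $(\beta_i,\beta_j)\ge0$. Then $(x,x)\ge\sum_i(\beta_i,\beta_i)$.

If $\bar x=0$ then $r=0$, proving (a). If $\bar x$ is a short root then $r=1$, proving the "if" part of (b). The converse follows from (S1). ∎

For the rest of this section $\Delta$ is of B-type. A tuple $\mathbf A$ is *admissible* if $A_i+t$ and $A_j$ are equal or disjoint whenever $i\ne j$ and $t\in L$, and whenever $i=j$ and $t\in E$. It is *proper* if it differs from $(S,\dots,S)$. Taking $t=0$ shows that
$$\text{no entry of a proper admissible tuple equals }S.\tag{2}$$

**Lemma 2.** *Let $\mathbf A$ be a tuple and $\Sigma=\Sigma(\mathbf A)$.*

*(a) If $\mathbf A$ is admissible, then $\Psi(\mathbf A)$ is a closed subsystem whose set of short roots is $\Sigma$.*

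*(b) Let $P$ be ample and closed. If its short roots lie in $\Sigma$, then $P\subseteq\Psi(\mathbf A)$. If its set of short roots equals $\Sigma$, then $\mathbf A$ is admissible and $P=\Psi(\mathbf A)$.*

*Proof.* (a) Reflections in short roots preserve $\Sigma$, by periodicity. A non-short $\gamma\in\Psi(\mathbf A)$ has the form $\pm e_i\pm e_j+t$ with $t\in A_i+A_j$, where $i=j$ is allowed. Admissibility gives $A_i+t=A_j$. The reflection $s_\gamma$ sends a short root $\sigma$ not orthogonal to $\gamma$ to $\sigma\pm\gamma$, so it preserves $\Sigma$. Thus every reflection in a root of $\Psi(\mathbf A)$ preserves $\Psi(\mathbf A)$.

Let $\alpha,\beta\in\Psi(\mathbf A)$ with $\alpha+\beta\in R$. If $(\alpha,\beta)<0$, then $\alpha+\beta\in\Psi(\mathbf A)$ by (S4). If both roots are short, this holds by definition. In the only remaining case, the directions are $\varepsilon e_i+e_j$ and $\varepsilon e_i-e_j$ with $\varepsilon=\pm1$. Choose $\sigma\in\Sigma$ of direction $e_j$. Then $\alpha-\sigma$ and $\beta+\sigma$ lie in $\Sigma$ by the first case, so $\alpha+\beta\in\Sigma+\Sigma$.

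(b) Given a non-short $\gamma\in P$, choose a short $\sigma\in P$ with $(\gamma,\sigma)<0$. Then $\gamma=(\gamma+\sigma)+(-\sigma)\in\Sigma+\Sigma$. This proves the first claim.

Suppose now that the short roots of $P$ are exactly $\Sigma$. Closedness gives $\Psi(\mathbf A)\subseteq P$. Let $i,j,t$ be as in the definition of admissibility, and suppose $A_i+t$ meets $A_j$. Then $e_i+e_j+t\in P$. Adding $-e_i+A_i$ gives $A_i+t\subseteq A_j$. By symmetry $A_j+t\subseteq A_i$, so equality holds. ∎

**Lemma 3.** *Let $n\ge2$. Nonempty sets $X_0,Y_0\subseteq S$ with $(X_0+Y_0)\cap L=\emptyset$ can be enlarged to sets $X,Y$ satisfying* (1). *For any nonempty $X,Y$ satisfying* (1) *and any $\emptyset\neq I\subsetneq\{1,\dots,n\}$, the tuple equal to $X$ on $I$ and to $Y$ off $I$ is admissible and proper.*

*Proof.* The relation $x+y\notin L$ is symmetric, and it is equivalent to $x\notin y+L$. Hence $X=S\setminus(Y_0+L)$ and $Y=S\setminus(X+L)$ contain $X_0$ and $Y_0$ and satisfy (1).

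Solutions of (1) are stable under every translation that preserves both $S$ and $L$. These include translations by $2\Lambda$, by $E$, and, if $n\ge3$, by $L$. Also $X+t$ is disjoint from $Y$ for all $t\in L$, including $t=0$. Two distinct indices lie on the same side of $I$ only when $n\ge3$. So the tuple is admissible and proper. ∎

## 4. Closed sets that generate the root lattice

The next proposition is the main step. For the analogous question of generation by reflections, see [AYY].

**Proposition 4.** *Let $P\subsetneq R$ be closed with $\mathbb NP=Q$. If $n=1$, assume that $P$ is a subsystem. Then $\Delta$ is of B-type, and $P\subseteq\Psi(\mathbf A)$ for some proper admissible tuple $\mathbf A$.*

*Proof.* By Lemma 1, $P$ is ample.

**Step 1: walks.** Outside B-type, put $m=1$ and let $R^\circ$ be the set of short roots. In B-type, put $m=2$ and let $R^\circ$ be the set of short and long roots. In both cases $R^\circ+m\Lambda=R^\circ$.

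A *walk* from $\gamma\in R^\circ$ is a sequence $\beta_1,\dots,\beta_r\in P$ such that all partial sums $\gamma+\beta_1+\dots+\beta_i$, $0\le i\le r$, lie in $R^\circ$. These are the roots it *visits*. If $\gamma\in P$, they all lie in $P$. The walk is a *circuit* if its *total* $\sum\beta_i$ lies in $m\Lambda$.

A walk from $\gamma$ is also a walk from every element of $\gamma+m\Lambda$. So inserting into a walk a circuit from one of its visited roots gives another walk.

Call a circuit $C$ *rich* if, for every null pair $\beta,\beta'$, some root visited by $C$ admits a circuit with total $m(\beta+\beta')$. We claim that
$$\text{if }\gamma\in P\cap R^\circ\text{ admits a rich circuit, then }\gamma+m\Lambda\subseteq P.\tag{3}$$
Indeed, let the rich circuit have total $mw$ with $w\in\Lambda$, and let $x\in\Lambda$. By Lemma 1(a), $x-w$ is a sum of null pairs. Inserting the corresponding circuits gives a walk from $\gamma$ with total $mx$.

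**Step 2: $\Delta$ is not of B-type.** Join two short roots of $\Delta$ when their difference is a short root. This graph is connected by (S2), because two non-orthogonal short roots lie in a common hexagon of type $A_2$. Since $P$ is ample and $S=\Lambda$, every short $\gamma\in P$ admits a circuit visiting all short directions.

This circuit is rich. Given a null pair $\beta,\beta'$, there is a short $\alpha\in\Delta$ with $\langle\alpha,\bar\beta^\vee\rangle=-1$, and $(\beta,\beta')$ is a circuit from any root of direction $\alpha$. By (3), $P$ contains all short roots. Hence $P=R$, a contradiction.

**Step 3: $n=1$.** Put $A=\{a:e_1+a\in P\}$. As in Lemma 2(b), each non-short root of $P$ is a sum of two short roots of $P$. So $e_1+A$ generates the group $Q$, and $\langle A-A\rangle=\Lambda$. For $a,b,c\in A$,
$$s_{e_1+a}s_{e_1+b}(e_1+c)=e_1+c+2(a-b).$$
Thus $A$ is periodic, and Lemma 2(b) finishes this case.

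**Step 4: B-type with $n\ge2$.** Put $e_{-i}=-e_i$ and $A_i=\{a:e_i+a\in P\}$ for $i=\pm1,\dots,\pm n$.

Suppose $\lambda\in P$ is long with direction $e_i+e_j$, and $\sigma\in P$ has direction $-e_j$. Then $\lambda+\sigma$ and $\lambda+2\sigma$ are roots, so they lie in $P$. Therefore, for $i\ne\pm j$,
$$\{l:e_i+e_j+l\in P\}+2\Lambda\quad\text{depends only on }|i|\text{ and }|j|.\tag{4}$$
Join $i,j\in\{1,\dots,n\}$ when this set is nonempty.

Suppose the resulting graph is disconnected, and let $I$ be a component. Put $X_0=\bigcup_{|i|\in I}A_i$ and $Y_0=\bigcup_{|j|\notin I}A_j$. Closedness gives $(X_0+Y_0)\cap L=\emptyset$. Lemmas 3 and 2(b) finish this case.

Suppose the graph is connected. Then it is complete, by (4) and (S4).

Every $\beta\in P\cap R^\circ$ has a partner $\beta^*\in P$ with $\beta+\beta^*\in2\Lambda$. For long $\beta$ this follows from (4). For $\beta=e_i+a$, use (4) to choose long roots $\lambda=-e_i+e_j+l$ and $\lambda'=-e_i-e_j+l'$ in $P$ with $l\equiv l'\pmod{2\Lambda}$, and put $\beta^*=(\beta+\lambda)+\lambda'$. So each one-step walk $(\beta)$ with $\beta\in R^\circ$ extends to a circuit $(\beta,\beta^*)$.

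Let $\gamma\in P$ have direction $e_i$. For each $j\ne\pm i$, choose $\lambda\in P$ of direction $e_j-e_i$. The step $\lambda$ leads from $\gamma$ to a root of direction $e_j$. The step $\gamma+\lambda\in P$ leads from $\gamma$ to the root $2\gamma+\lambda$, of direction $e_i+e_j$. Concatenating the corresponding two-step circuits gives a circuit $C$. For every coordinate axis, $C$ visits a short root and a long root not orthogonal to that axis.

To see that $C$ is rich, let $\beta,\beta'$ be a null pair. Interchanging $\beta$ and $\beta'$ if necessary, we are in one of two cases.

- If $\beta$ is not short, $C$ visits a short root $\mu$ with $(\mu,\beta)<0$. By (S3), $(\beta,\beta',\beta,\beta')$ is a circuit from $\mu$.
- If $\beta$ is short, $C$ visits a long root $\mu$ with $(\mu,\beta)<0$. By (S3), $(\beta,\beta,\beta',\beta')$ is a circuit from $\mu$.

By (3), every $A_i$ is periodic. The partners $\beta^*$ then show that $A_{-i}=A_i$. Lemma 2(b) gives $P=\Psi(A_1,\dots,A_n)$ with an admissible tuple, which is proper because $P\ne R$. ∎

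## 5. Maximal admissible tuples

In this section $\Delta$ is of B-type. Let $T$ and $U$ be as in §2. A *$T$-block* is a nonempty periodic set $A\subseteq S$ such that, for each $t\in T$, the sets $A+t$ and $A$ are equal or disjoint. It is *proper* if $A\neq S$.

**Lemma 5.** *(a) A subset of $S$ meeting every $U$-coset of $S$ lies in a proper $T$-block if and only if it is $H$-independent for some proper flat $H$.*

*(b) The maximal proper $T$-blocks are the members of $\mathcal M(T)$.*

*Proof.* For a block $A$, let $H(A)$ be the flat generated by $2\Lambda$ and those $t\in T$ with $A+t=A$. The definitions give three facts:

- A block $A$ is $H(A)$-stable and $H(A)$-independent.
- If $B\ne\emptyset$ is $H$-independent for a flat $H$, then $B+H$ is a block with flat $H$.
- If $A\subseteq A'$ are blocks, then $H(A)\subseteq H(A')$.

The blocks with flat $U$ are the nonempty unions of $U$-cosets in $S$. The only one meeting every $U$-coset is $S$ itself, which proves (a). The maximal proper blocks with flat $U$ form part (a) of $\mathcal M(T)$.

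Now let $A$ be a block with proper flat $H$. It is maximal among blocks with flat $H$ exactly when $A/H$ is a maximal independent set of $G(T,H)$. In that case $A$ meets every $U$-coset, because no edge joins different $U$-cosets. So any strictly larger proper block has a proper flat $H'\supsetneq H$. Such a block exists exactly when $A$ is $H'$-independent for some such $H'$. This gives part (b) of $\mathcal M(T)$. ∎

**Proposition 6.** *The maximal proper admissible tuples are exactly those in* (III) *and* (IV).

*Proof.* For an admissible tuple, write $i\sim j$ if $i=j$ or $A_j=A_i+t$ for some $t\in L$. This is an equivalence relation, since $L$ is a group when $n\ge3$.

*One class.* The tuple has the form $(A,A+l_2,\dots,A+l_n)$. Such a tuple is admissible exactly when $A$ is a $T$-block, with $T$ as in (III). For $n=1$ this is the definition. For $n\ge2$, put $l_1=0$ and note that $L+l_i+l_j=T$ for $i\ne j$, and that $E\subseteq T$.

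Any larger admissible tuple $\mathbf A'$ has the same form with the same $l_i$, because $A'_1+l_i$ meets $A'_i$. So Lemma 5(b) gives (III).

*Several classes.* Let $I$ be one class. Apply Lemma 3 to $\bigcup_{i\in I}A_i$ and $\bigcup_{j\notin I}A_j$. It shows that a maximal tuple equals $X$ on $I$ and $Y$ off $I$, where $X,Y$ satisfy (1). It remains to decide when such a tuple is maximal.

If $L$ is a group, then $S=X\sqcup Y$. In a strictly larger admissible tuple $\mathbf A'$, some $A'_i$ with $i\in I$ meets some $A'_j$ with $j\notin I$. Then $A_i'=A_j'=S$, so $\mathbf A'$ is not proper, by (2). Thus the tuple is maximal. The last condition of (IV) holds automatically, since $X\cup(Y+l)=S$.

If $L$ is not a group, then $n=2$. By (1), an admissible tuple with two classes that contains $(X,Y)$ equals $(X,Y)$. So $(X,Y)$ is non-maximal exactly when $X\cup(Y+l)$ lies in a proper $(L+l)$-block for some $l\in L$. Here $U=\langle L\rangle$, and $X\cup(Y+l)$ meets every $U$-coset because $S=X\cup(Y+L)$. Lemma 5(a) now gives (IV). ∎

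## 6. Proof of Theorems A and B

Let $\mathcal C$ be the class of closed subsystems (for Theorem A), or the class of closed subsets with $n\ge2$ (for Theorem B). Proposition 4 applies to either class.

### 6.1. Non-ample maximal members

By Lemma 1(b), a non-ample $P\in\mathcal C$ lies in $\widehat\Gamma$ for the proper closed set $\Gamma=\Delta\cap\mathbb N\bar P$. This $\Gamma$ is a subsystem if $P$ is. So a non-ample maximal member has the form $\widehat\Gamma$, with $\Gamma$ maximal in the corresponding class for $\Delta$.

Fix such a $\Gamma$, and let $\Lambda'$ be the group generated by the $\Lambda_\alpha$ with $\alpha$ non-short. If $(*)$ fails, then
$$\widehat\Gamma\subsetneq R\cap(\mathbb Z\Delta\oplus\Lambda')\subsetneq R,$$
so $\widehat\Gamma$ is not maximal.

Suppose $(*)$ holds and $\widehat\Gamma\subsetneq P\in\mathcal C$. Then $P$ is ample, by Lemma 1(b) and the maximality of $\Gamma$. We show that $P=R$.

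*Case 1: $\Gamma$ contains a short root $\alpha$.* Choose $-\alpha+a\in P$. The monoid $\mathbb NP\cap\Lambda$ contains $S+a$, and hence $2\Lambda$, so it is a group. It contains $a$ and $S+a$, so it equals $\Lambda$. Therefore $\mathbb NP=Q$. Proposition 4 and (2) give $P=R$.

*Case 2: $\Gamma$ contains no short root.* Then $\Gamma$ is the set of all non-short roots, since these form a closed subsystem, and $\Lambda'=\Lambda$. We first check that $\Lambda\subseteq\mathbb NP$.

- If $n\ge2$, then $\mathbb NP\supseteq\Lambda_\alpha$ for each indivisible non-short $\alpha$. These symmetric sets generate $\Lambda'$, since $E\subseteq L$ in type $BC_n$.
- If $n=1$ and $E=\emptyset$, then $\Lambda=0$.
- If $n=1$ and $E\neq\emptyset$, choose $e_1+a\in P$. The group $K=\mathbb NP\cap\Lambda$ contains $E-2a$ and $E-E\supseteq4\Lambda$. Hence $\Lambda=K+2\Lambda=K+4\Lambda=K$.

So $\mathbb NP=Q$. If $P\ne R$, Proposition 4 gives a proper admissible $\mathbf A$ such that $\Psi(\mathbf A)$ contains all non-short roots. Then $A_1+t=A_1$ for $t\in E$. If $n\ge2$, also $A_1+t=A_2$ for all $t\in L$, including $t=0$. Thus $A_1$ is stable under $\Lambda'=\Lambda$, contradicting (2).

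### 6.2. The sets (II) are maximal

Let $\Psi=R\cap M$ and $K=M\cap\Lambda$. Since $M+\Lambda=Q$, the roots of $\Psi$ with a given short direction $\alpha$ form a set $\alpha+A$, where $A=S\cap(c+K)$ for some $c\in\Lambda$.

Outside B-type, $A=c+K$. In B-type, $p$ is odd, so $K+2\Lambda=\Lambda$ and $A+2\Lambda=S$. The subgroup $\langle A-A\rangle$ of $K$ then contains $K\cap2\Lambda$ and surjects onto $\Lambda/2\Lambda$, so it equals $K$. In both cases $\Psi$ is ample and $\mathbb N\Psi=M$.

If $\Psi\subsetneq P\in\mathcal C$, it follows that $\mathbb NP=Q$. Proposition 4 gives $P=R$, since in B-type the only periodic subset of $S$ containing $A$ is $S$.

Because $\Psi$ determines $M$, we also obtain a count. If $\Lambda\cong\mathbb Z^k$, family (II) has exactly $p^n(p^k-1)/(p-1)$ members for each allowed $p$, whatever the extension datum. This extends the toroidal parametrization of [KV] to twisted systems.

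### 6.3. The sets (III) and (IV) are maximal

Let $\mathbf A$ be a maximal proper admissible tuple, and let $\Psi(\mathbf A)\subseteq P\subsetneq R$ with $P\in\mathcal C$. The monoid $M=\mathbb NP$ contains $2Q$, so it is a group.

If $M=Q$, apply Proposition 4. Otherwise apply Lemma 2(b) to $R\cap M$. Either way, $P\subseteq\Psi(\mathbf A')$ for a proper admissible tuple $\mathbf A'$. Maximality gives $\mathbf A'=\mathbf A$, so $P=\Psi(\mathbf A)$.

### 6.4. Every ample maximal member is in (II)–(IV) or is some $P_f$

Let $P$ be ample and maximal in $\mathcal C$. If $\mathbb NP=Q$, Propositions 4 and 6 put $P$ in (III) or (IV).

Otherwise $P=R\cap\mathbb NP$, by maximality. Fix $\gamma\in R\setminus P$. By Zorn's lemma, choose $M\supseteq\mathbb NP$ maximal among subgroups (Theorem A) or submonoids (Theorem B) that omit $\gamma$. Then $P=R\cap M$. A strictly larger subgroup, respectively submonoid, contains $P$ and $\gamma$, hence all of $R$. So $M$ is a maximal subgroup, respectively a maximal submonoid, of $Q$.

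If $M$ is a group, it has prime index $p$, and $\Lambda\not\subseteq M$ because $P$ is ample. Then $P$ is in (II), unless $p=2$ and $\Delta$ is of B-type. In that case Lemma 2(b) and Proposition 6 put $P$ in (III) or (IV). **This completes the proof of Theorem A.**

If $M$ is not a group, choose $u\in M$ with $-u\notin M$. Maximality gives $Q=M-\mathbb Nu$. So $u$ is an order unit of the nonzero partially ordered group $Q/(M\cap-M)$, whose positive cone is the image of $M$.

Every nonzero partially ordered abelian group with an order unit $u$ has an order-preserving homomorphism $f$ to $\mathbb R$ with $f(u)=1$ [G, Chapter 4]. By maximality $M=\{f\ge0\}$, so $P=P_f$. Moreover $f(\Lambda)\ne0$. Otherwise ampleness would make $f$ nonnegative on all short roots, forcing $f=0$.

### 6.5. Which sets $P_f$ are maximal

Let $f(\Lambda)\ne0$. For every root $\beta$, the set $\beta+12\Lambda$ meets both $P_f$ and its complement. In particular $P_f$ is proper.

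Suppose one of the two conditions in (V) holds. Let $P\supseteq P_f$ be a closed set containing a root $\gamma$ with $f(\gamma)<0$. We find $z\in\mathbb NP\cap\Lambda$ with $f(z)<0$.

- If $f(\Lambda)$ is dense, choose $z\in12\Lambda$ with $f(\gamma)<f(z)<0$. Then $z-\gamma\in P_f$, so $z\in\mathbb NP$.
- If the directions of $R\cap\ker f$ span, choose an integer $c\ge1$ and $y\in\mathbb Z(R\cap\ker f)$ with $c\bar\gamma=\bar y$. Take $z=c\gamma-y$.

For any root $\beta$ and large $r$ we have $\beta-12rz\in P_f$, so $\beta\in\mathbb NP$. Thus $\mathbb NP=Q$. Since $P+2\Lambda$ contains every short root, Proposition 4 gives $P=R$.

Suppose neither condition holds. Then $f(\Lambda)$ is cyclic, and some nonzero linear form $g$ on $\mathbb R\Delta$ vanishes on the directions of $R\cap\ker f$. The set $f(R)$ lies in finitely many cosets of $f(\Lambda)$. Hence
$$t=\min\{-f(\gamma)/g(\bar\gamma):\gamma\in P_f,\ g(\bar\gamma)<0\}$$
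exists and is positive. Put $f'(x)=f(x)+tg(\bar x)$. Then $P_f\subseteq P_{f'}\subsetneq R$. If $\gamma$ attains the minimum, then $-\gamma\in P_{f'}\setminus P_f$. So $P_f$ is not maximal. **This completes the proof of Theorem B.** ∎

## 7. Proof of Theorem C

We embed a graph in a Cayley graph by means of a set with distinct sums. This device appears in [BS] and [CGV].

**Construction.** Let $k\ge4$ be least with $2^k>q^5$, where $q=N+k+1$. Then $k=O(\log N)$. Put $\Lambda=S=\mathbb Z^k$ and $V=\Lambda/2\Lambda$.

Let $Z_0\subseteq V$ consist of $0$ and a basis. Add $N$ further points one at a time, each avoiding all sums of one, three or five earlier points. There are at most $q^5$ such sums, so this is possible. We obtain $Z=Z_0\sqcup Z_1$ such that
$$\text{no sum of two, four or six distinct elements of }Z\text{ is zero.}\tag{5}$$

Identify $Z_1$ with the vertex set of $\mathcal G$. Form a graph $\mathcal G^*$ on $Z$ by also joining each point of $Z_0$ to every other point. Its maximal cliques are the sets $Z_0\cup C$, with $C$ a maximal clique of $\mathcal G$.

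Put $D=\{x+y:xy\text{ is an edge of }\mathcal G^*\}$. By (5), the elements of $D$ correspond bijectively to edges, and three distinct elements of $D$ with sum zero form a triangle.

Let $T\subseteq\Lambda$ be the preimage of $V\setminus D$. Take

- $E=T\setminus2\Lambda$ in type $BC_1$;
- $L=T$ in type $B_2$;
- $L=T$ and $E=2\Lambda$ in type $BC_2$.

These sets are periodic and define extension data. Deleting $2\Lambda$ from $T$ does not change the blocks.

**Reduction to blocks.** Members of (I) and (II) do not generate $Q$. For $n=2$, members of (IV) contain no long root, and a member of (III) contains $e_1-e_2$ exactly when $A_1=A_2$. The subsystem $\Psi(A)$ or $\Psi(A,A)$ generates $Q$ exactly when $\langle A-A\rangle=\Lambda$.

By Theorem A and Lemma 5, it therefore suffices to find the maximal proper $T$-blocks that affinely span $V$. We view blocks as subsets of $V$. A nonempty set $A$ with translation stabilizer $H$ is a block exactly when $(A+A)\setminus H\subseteq D$. In particular, translates of cliques of $\mathcal G^*$ are blocks.

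**Every proper block that affinely spans $V$ is a translate of a clique.** Translate such a block $A$ so that $0\in A$, and let $H$ be its stabilizer. Since $A$ spans $V$ and is proper, $A\ne H$. So $D$ contains a coset of $H$. This gives $|H|\le q^2$ and $|V/H|>q^3>16$. Since $A/H$ spans $V/H$, it has $r\ge4$ nonzero elements.

Choose any representatives $d_1,\dots,d_r$ of these elements. For $i\neq j$, the three elements $d_i$, $d_j$, $d_i+d_j$ lie in $D$, so they form a triangle. Four or more pairwise intersecting edges form a star. Hence $d_i=z+x_i$, where $\{z,x_1,\dots,x_r\}$ is a clique of $\mathcal G^*$.

Suppose $0\ne h\in H$. Replacing $d_1$ by $d_1+h$ gives another star. Its centre is still $z$, the common vertex of $d_2$ and $d_3$. Thus $x_1+h\in Z$, and similarly $x_2+h\in Z$. The four elements $x_1,x_1+h,x_2,x_2+h$ are distinct, because $x_1+x_2\notin H$. Their sum is zero, contradicting (5). So $H=0$, and $A+z$ is a clique.

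**Conclusion.** By (5), $|Z\cap(Z+v)|\le2$ for $v\ne0$. Hence the sets $v+(Z_0\cup C)$, for $v\in V$ and $C$ a maximal clique of $\mathcal G$, are pairwise incomparable. Each is a proper block that affinely spans $V$. They are therefore exactly the required maximal blocks, which proves the bijection.

Since $2^k=N^{O(1)}$, the construction takes polynomial time. Counting the maximal cliques of a graph is #P-complete [V], and the last assertion follows. ∎
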